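\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\newcommand{\ub}{\bar u}
\newcommand{\av}[1]{\Bigl\langle #1\Bigr\rangle}
\newcommand{\tP}{\widetilde P}
\newcommand{\tD}{\widetilde D}
\allowdisplaybreaks

\title{Next--to--leading radiative corrections\\
to the photon spectrum in $\mu^+\mu^-\to H\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complete first order QED correction to the photon energy and angular
spectrum in $\mu^+\mu^-\to H\gamma$ is found in closed form. The second
hard photon is integrated over all directions in elementary functions.
Leading and next--to--leading photonic logarithms of the muon mass are
summed to all orders, and so are the logarithms of a small photon angle.
Near the threshold, the cross--section for detecting at least one photon
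is given to all orders in $\alpha$ by a finite sum of integrals. Its
normalization includes the whole second order and all
next--to--next--to--leading logarithms. As a check, the two--loop
photonic splitting function is recovered from the collinear limit of the
spectrum.
\end{abstract}

\section{Introduction}

A muon collider gives direct access to the coupling of Higgs bosons to
muons. When the collider runs above the resonance, as it would in a search
for a scalar of unknown mass, the boson appears as a peak in the mass
recoiling against a photon~\cite{CHLM}. The Born cross--section of the
process
\begin{equation}
\mu^-(p_1)+\mu^+(p_2)\longrightarrow H(q)+\gamma(k)
\end{equation}
is
\begin{equation}\label{born}
\frac{\dd\sigma_0}{\dd c}=\sigma_H\,\frac{\alpha}{\pi}\,
\frac{1+r^2}{\xi\,(1-c^2)},\qquad
\sigma_H=\frac{\pi^2\alpha\,m^2}{2sM_W^2\sin^2\theta_W},\qquad
r=\frac{M^2}{s}=1-\xi .
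\end{equation}
Here $m$ is the muon pole mass, $M$ is the Higgs mass, and $c$ is the
cosine of the angle between the photon and the $\mu^-$ beam. This
mechanism is most important near the threshold $\xi\to0$. Far above it,
electroweak loops take over in the Standard Model~\cite{Abb}.

Radiative corrections (RC) to Eq.~(\ref{born}) were studied by Arbuzov,
Kuraev, Tikhonin and Shaikhatdenov~\cite{AKTS}. They included virtual,
soft and hard collinear photons, and summed the leading terms
$(\alpha L)^n$, $L=\ln(s/m^2)$. A second hard photon at a large angle was
left out, so their first order is incomplete. The calculations of the Higgs
line shape in Refs.~\cite{DK,Greco} treat at most one photon exactly, which
for our process is the Born level. For the vector current,
$e^+e^-\to\gamma\gamma^*$, there are Monte Carlo programs with the first
order RC and a leading logarithmic shower~\cite{MC}, and second order
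calculations~\cite{NNLO}. They do not apply to the Yukawa vertex.

We go beyond Ref.~\cite{AKTS} in three steps. First we obtain the complete
first order spectrum, Eqs.~(\ref{W1})--(\ref{h}). Then we sum all
next--to--leading terms, at large angles in Eq.~(\ref{master}) and at small
angles in Eq.~(\ref{small}). Finally we find the threshold cross--section to
all orders, Eqs.~(\ref{thr}) and (\ref{N}). To our knowledge these results
are new.

We consider photonic RC: the final state consists of a stable $H$ and
photons, and there are no closed fermion loops. Terms suppressed by powers
of $m$ are dropped, so the detected photon must have $2p_{1,2}k\gg m^2$.
The amplitudes, splitting functions and form factors are taken from the
literature, as are collinear and soft factorization. Each is stated where
it is used.

\section{Radiative corrections}

For a photon of energy $\omega$ we use the variables
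\begin{equation}
x=\frac{2p_2k}{s}=\frac{\omega(1+c)}{\sqrt s},\quad
y=\frac{2p_1k}{s}=\frac{\omega(1-c)}{\sqrt s},\quad
A=1-x-y,\quad \Delta=A-r ,
\end{equation}
and write $\xb=1-x$ etc. The squared recoil mass is $M^2+s\Delta$. The
inclusive spectrum, in which every photon of an event is counted, is
\begin{equation}\label{W}
\frac{\dd\sigma}{\dd x\,\dd y}=\sigma_H\frac{\alpha}{2\pi}
\frac{W(x,y,r;L)}{xy},\qquad
W=(1+r^2)\,\delta(\Delta)+\frac{\alpha}{2\pi}W_1+\dots
\end{equation}
With an auxiliary cut $\Delta_0\to0$, the first order correction is
\begin{equation}\label{W1}
W_1=(1+r^2)\bigl[4(L-1)\ln\Delta_0+V\bigr]\delta(\Delta)
+\bigl[h(x,y)+h(y,x)\bigr]\Theta(\Delta-\Delta_0).
\end{equation}
Virtual and soft photons give
\begin{align}
V&=-2(L-1)\ln(\xb\yb)-\ln^2\frac{\xb}{\yb}
+2\,\Li\Bigl(\frac{xy}{\xb\yb}\Bigr)-K, \label{V}\\
K&=2-4\zeta_2+2B(x)+2B(y)-\frac{r\xi}{1+r^2}, \label{K}\\
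B(y)&=\Li\Bigl(-\frac{\xi}{r}\Bigr)-\Li\Bigl(-\frac yr\Bigr)
-\ln\frac yr\,\ln(r+y), \nonumber
\end{align}
where $\zeta_n=\zeta(n)$. The hard photon gives
\begin{align}
h(x,y)={}&\frac1\Delta\Bigl(1+\frac{r^2}{z_0^2}\Bigr)
\Bigl[(1+z_0^2)\Bigl(L+\ln\frac{y(x+r)^2}{ar}\Bigr)-2z_0\Bigr]
\nonumber\\
&+\frac{1+r^2}{\Delta}\Bigl(1+\frac{xy}{ab}\Bigr)
\ln\frac{ar}{y\xb\yb z_0^2}
+\frac{y\,[rz_0(2-y)-x]}{b\yb}\ln\frac{ab}{xyz_0^2}\nonumber\\
&+\frac{n(a,b)}{2ab\,\xi\rho}
\ln\frac{(\rho+\Delta)^2-r^2}{(\rho-\Delta)^2-r^2}
+\frac{x\Delta(r-xa)}{a}\Bigl[\frac1{(x+r)^2}+\frac1{\xb^2}\Bigr].
\label{h}
\end{align}
Here
\begin{gather}
a=\Delta+y,\qquad b=\Delta+x,\qquad z_0=\frac{x+r}{\yb},\qquad
\rho=\sqrt{A^2+4rxy/\xi},\nonumber\\
\begin{split}
n(u,v)={}&(A^2+r^2)\,uv+\bigl[(1-u-v)^2+r^2\bigr]xy\\
&+r\bigl[yu(\yb^2+\ub^2)+xv(\xb^2+\bar v^2)\bigr].
\end{split}\label{n}
\end{gather}
In $h(y,x)$ the exchange $x\leftrightarrow y$ is made in $a$, $b$ and $z_0$
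as well; $\rho$ and $n(a,b)$ do not change. We now derive these formulae.

\paragraph{Virtual and soft photons.}
We start from the Abelian part of the massless one--loop correction to
$H\to f_1\bar f_2\,g_3$~\cite{CEMW,DDSTT}. Relative to the Born term, it
equals the correction to the vertex $Hf\bar f$ at $q^2=s_{12}$ plus
\begin{gather}
-\frac{\alpha}{2\pi}\Bigl[2R(y_{12},y_{13})+2R(y_{12},y_{23})
+\frac{y_{13}+y_{23}}{1+y_{12}^2}\Bigr],\qquad y_{ij}=\frac{s_{ij}}{M^2},
\label{loop}\\
R(y,y')=\Li(1-y)+\Li(1-y')+\ln y\ln y'-\zeta_2 .\nonumber
\end{gather}
A small fermion mass multiplies both amplitudes by the same
factor~\cite{mass}, so the statement holds for muons too. In our channel
$y_{12}=1/r$, $y_{13}=-y/r$, $y_{23}=-x/r$. The identity
$\mathrm{Re}\,\Li(1+t)=\zeta_2-\Li(-t)-\ln t\ln(1+t)$ gives
$\mathrm{Re}\,R(1/r,-y/r)=B(y)$.

Let the Yukawa coupling be expressed through the pole mass. The vertex
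correction and the photons with c.m.\ energy below $\Delta_0\sqrt s/2$
then contribute~\cite{BL,DK}
\begin{equation}\label{sv}
\frac{\alpha}{\pi}\bigl[2(L-1)\ln\Delta_0+2\zeta_2-1\bigr].
\end{equation}
Equations (\ref{loop}) and (\ref{sv}) give $K$.

It remains to replace the cut on the energy by the cut on $\Delta$. For the
second photon $k'$ put $u=2p_2k'/s$ and $v=2p_1k'/s$, and let $\phi$ be the
angle between the two transverse momenta. The condition $q^2=M^2$ reads
\begin{equation}\label{shell}
\Delta=u\yb+v\xb+\tau,\qquad \tau=T+T^*,\qquad T=\sqrt{xyuv}\,e^{i\phi}.
\end{equation}
Soft photons have the distribution
$(\alpha/\pi)\varrho(Y)\,\dd Y(\dd\omega'/\omega')(\dd\phi/2\pi)$ with
$Y=\ln(v/u)$. The function $\varrho$ is even, tends to 1 at fixed $Y$ as
$m\to0$, and has the integral $2(L-1)$. The change of the cut therefore adds
\[
-\frac{\alpha}{\pi}\int\dd Y\varrho(Y)\int\frac{\dd\phi}{2\pi}
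\ln\frac{\yb+\xb e^Y+2\sqrt{xy}\,e^{Y/2}\cos\phi}{1+e^Y}.
\]
The limits of the logarithm at $Y\to\pm\infty$ contribute
$(L-1)\ln(\xb\yb)$ to the integral, and in the rest we may put $\varrho=1$.
Without the term in $\cos\phi$ the rest is $\frac12\ln^2(\xb/\yb)$. After a
shift of $Y$, that term adds
\[
\int\dd Y\int\frac{\dd\phi}{2\pi}
\ln\Bigl(1+\sqrt{\frac{xy}{\xb\yb}}\,\frac{\cos\phi}{\cosh(Y/2)}\Bigr)
=-\Li\Bigl(\frac{xy}{\xb\yb}\Bigr),
\]
because the same integral of $[\cos\phi/\cosh(Y/2)]^{2j}$ is $2/j$. This
gives Eq.~(\ref{V}).

\paragraph{Hard photon.}
We put $s=1$. The two muon propagators that contain both photons have the
denominators
\[
D_1=-(q-p_2)^2=a-u,\qquad D_2=-(q-p_1)^2=b-v .
\]
The massless two--photon amplitudes are given in Eqs.~(15), (17) and (19)
of Ref.~\cite{CEMW}. We divide them by the amplitude of
$\mu^+\mu^-\to H$ and by the eikonal factors of both photons. With
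$T=\langle41\rangle[13]\langle32\rangle[24]$ and the Schouten identity,
the ratios become, up to phases,
\begin{gather}
F_{++}=r,\qquad F_{--}=1,\qquad
F_{+-}=A-\frac{G_1}{D_1}-\frac{G_2}{D_2},\label{F}\\
G_1=\xb T+xyu,\qquad G_2=\yb T^*+xyv.\nonumber
\end{gather}
$F_{-+}$ follows by exchanging the photons. By Eq.~(\ref{shell}),
\begin{gather*}
|G_1|^2=xyu\,(AD_1-ry),\qquad |G_2|^2=xyv\,(AD_2-rx),\\
2\,\mathrm{Re}\,G_1G_2^*=A(\tau^2-2xyuv)+xy\tau\Delta .
\end{gather*}
We bring the terms with simple poles to a common denominator and eliminate
$\tau$. This leaves
\[
|F_{+-}|^2=\frac{A^2uv+r^2xy+r(uy\yb^2+vx\xb^2)}{D_1D_2}
-rxy\Bigl(\frac{uy}{D_1^2}+\frac{vx}{D_2^2}\Bigr).
\]
Summing over helicities, we get the two--photon cross--section
\begin{gather}
\dd\sigma_{\gamma\gamma}=\sigma_H\Bigl(\frac{\alpha}{2\pi}\Bigr)^2
\frac{\dd x\,\dd y}{xy}\,\frac{\dd u\,\dd v}{uv}\,\frac{\dd\phi}{2\pi}\,
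S\,\delta(\Delta-u\yb-v\xb-\tau),\label{two}\\
S=1+r^2+\frac{n(u,v)}{D_1D_2}
-\frac{rxu(y^2+v^2)}{D_1^2}-\frac{ryv(x^2+u^2)}{D_2^2}.\nonumber
\end{gather}
There is no factor $1/2!$, since both photons are counted. Partial
fractions in $u$ and $v$ give
\begin{align}
\frac{S}{uv}={}&\frac{1+r^2}{2uv}\Bigl(1+\frac{xy}{ab}\Bigr)
+\frac{n(a,b)}{2ab\,D_1D_2}+\frac{n(a,0)}{ab\,vD_1}-\frac{rxy^2}{vD_1^2}
\nonumber\\
&+\frac yb\bigl[r(2-a-u)-x\bigr]\Bigl(\frac1v+\frac1{D_2}\Bigr)
-\frac{ryu}{D_2^2}\nonumber\\
&+\bigl\{x\leftrightarrow y,\ u\leftrightarrow v\bigr\}.\label{pf}
\end{align}

As usual for one--particle spectra (see e.g.\ Ref.~\cite{vN}), we integrate
in the rest frame of $q+k'$. There the measure of $k'$ in Eq.~(\ref{two})
is $(\Delta/A)\,\dd\Omega/4\pi$. We denote the integral with this measure
by $\langle\dots\rangle$. Let $\eta_i=\sin^2(\theta_i/2)$, where $\theta_i$
is the angle between $k'$ and $p_i$, and let $\eta$ be the same function of
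the angle between $p_1$ and $p_2$. Then
\[
v=\frac{\Delta\yb}{A}\,\eta_1,\qquad u=\frac{\Delta\xb}{A}\,\eta_2,\qquad
\eta=\frac{A}{\xb\yb}.
\]
Thus $yr/A\le D_1\le a$ and $xr/A\le D_2\le b$. For $k'$ along $p_1$ we
have $u=u_0\equiv\Delta/\yb=1-z_0$ and $D_1=yz_0$.

We exclude two narrow cones $\eta_{1,2}<e^{-\Lambda}$. The azimuthal
average of $1/\eta_1$ about $p_2$ is $1/|\eta_2-\eta|$, so
\[
\int\frac{\dd\Omega}{4\pi}\frac{f(\eta_2)}{\eta_1}
=\Lambda f(\eta)+\int\dd\eta_2\,\frac{f(\eta_2)-f(\eta)}{|\eta_2-\eta|}.
\]
With $\lambda_1=\ln[yz_0^2A/(ar)]$ and $\lambda_2=\ln[bA/(xr)]$ we find
\begin{gather}
\av{\frac1v}=\frac{\Lambda}{\yb},\qquad
\av{\frac1{D_2}}=\frac{\lambda_2}{\yb},\qquad
\av{\frac1{D_2^2}}=\frac{\Delta}{bxr},\qquad
\av{\frac1{uv}}=\frac{2(\Lambda+\ln\eta)}{\Delta},\nonumber\\
\av{\frac1{vD_1}}=\frac{\Lambda+\lambda_1}{y\yb z_0},\qquad
\av{\frac1{vD_1^2}}=\frac{\Lambda+\lambda_1}{y^2\yb z_0^2}
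-\frac{\Delta(r-xa)}{ary^2(x+r)^2}.\label{table}
\end{gather}
For the remaining integral write $D_i=2k'Q_i/\Delta$, with
$Q_1=a(q+k')-\Delta p_2$ and $Q_2=b(q+k')-\Delta p_1$. These vectors do not
depend on the direction of $k'$, and they satisfy
\[
Q_1^2=ayr,\quad Q_2^2=bxr,\quad 2Q_1Q_2=\Delta\xi A+2rxy,\quad
(2Q_1Q_2)^2-4Q_1^2Q_2^2=(\Delta\xi\rho)^2 .
\]
One Feynman parameter gives
\begin{equation}\label{J}
\av{\frac1{D_1D_2}}=\frac1{\xi\rho}
\ln\frac{2Q_1Q_2+\Delta\xi\rho}{2Q_1Q_2-\Delta\xi\rho}
=\frac1{\xi\rho}\ln\frac{(\rho+\Delta)^2-r^2}{(\rho-\Delta)^2-r^2}.
\end{equation}

In the second line of Eq.~(\ref{pf}) we replace $u$ by its azimuthal
average about $p_1$, which is $u_0+v(xy-A)/\yb^2$. That line then
integrates to
\[
C_2(\Lambda+\lambda_2)+\frac{y\Delta(r-yb)}{b\yb^2},\qquad
C_2=\frac{y\,[rz_0(2-y)-x]}{b\yb}.
\]
We assign this rational term to $h(y,x)$, and its mirror image to $h(x,y)$.
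The rational terms and Eq.~(\ref{J}) make up the last line of
Eq.~(\ref{h}). The other terms are
\begin{equation}\label{logs}
C_0(\Lambda+\ln\eta)+C_1(\Lambda+\lambda_1)+C_2(\Lambda+\lambda_2),\qquad
C_0=\frac{1+r^2}{\Delta}\Bigl(1+\frac{xy}{ab}\Bigr),
\end{equation}
where $C_1$ collects the terms $1/(vD_1)$ and $1/(vD_1^2)$. The total
coefficient of $\Lambda$ is $S/\Delta$ at $v=0$, $u=u_0$. At this point
$F_{+-}=r/z_0$ and $F_{-+}=z_0$, so
\begin{equation}\label{res}
C_0+C_1+C_2=\frac{(1+z_0^2)(1+r^2/z_0^2)}{\Delta}.
\end{equation}

Inside the cone around $p_1$ the muon mass matters. The muon, of energy
$E_1$, keeps a fraction $z$ of its momentum with the
probability~\cite{BFK}
\[
\frac{\alpha}{2\pi}\frac{\dd z}{1-z}
\Bigl[(1+z^2)\Bigl(\ln\frac{4E_1^2}{m^2}-\Lambda\Bigr)-2z\Bigr],\qquad
4E_1^2=\frac{s\yb^2}{A}.
\]
This multiplies the shifted Born term $(1+r^2/z^2)\,\delta(z\yb-x-r)$, and
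the contribution to $h(x,y)$ is
\[
\frac1\Delta\Bigl(1+\frac{r^2}{z_0^2}\Bigr)
\Bigl[(1+z_0^2)\Bigl(L+\ln\frac{\yb^2}{A}-\Lambda\Bigr)-2z_0\Bigr].
\]
Add Eq.~(\ref{logs}) and eliminate $C_1$ by Eq.~(\ref{res}). The parameter
$\Lambda$ cancels and the first two lines of Eq.~(\ref{h}) result. This
completes the derivation of $W_1$.

\paragraph{Higher orders.}
Collinear factorization~\cite{fact,BNB} states that, up to powers of $m$,
\begin{equation}\label{fact}
\dd\sigma=\frac{\bar m^2(\mu)}{m^2}\int\dd z_1\dd z_2\,
D(z_1,\mu/m)\,D(z_2,\mu/m)\,\dd\hat\sigma(z_1p_1,z_2p_2;\mu).
\end{equation}
Here $\bar m$ is the $\overline{\rm MS}$ mass, and $\dd\hat\sigma$ depends
on $m$ only through the overall coupling in $\sigma_H$. The photonic RC
obey this formula on their own, with the photonic part $P$ of the
non--singlet kernel~\cite{BNB,AS}. Indeed, the absence of charged final
particles is a separate condition on each factor. It creates no new singular
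region, since a photon converts into a pair only through a closed loop.

The coupling does not run, and
\[
\frac{\dd D}{\dd\ln\mu^2}=P\otimes D,\qquad
\frac{\dd\ln\bar m}{\dd\ln\mu^2}=-\gamma_m,\qquad
\gamma_m=\frac32\,\frac{\alpha}{2\pi}
+\frac38\Bigl(\frac{\alpha}{2\pi}\Bigr)^2+\dots
\]
Hence $(\bar m/m)D$ evolves with the kernel $\tP=P-\gamma_m\delta(1-z)$.
With $\gamma_m$ from Ref.~\cite{VLR} and $P$ from Eqs.~(7) and (9) of
Ref.~\cite{AS}, we have
$\tP=(\alpha/2\pi)\tP_0+(\alpha/2\pi)^2\tP_1+\dots$, where
\begin{align}
\tP_0&=[p(z)]_+-\tfrac32\,\delta(1-z),\qquad p(z)=\frac{1+z^2}{1-z},
\nonumber\\
\tP_1&=p(z)\bigl[\ln^2z-2\ln z\ln(1-z)+2\,\Li(1-z)\bigr]
-\tfrac12(1+z)\ln^2z\nonumber\\
&\quad+2\ln z+3-2z+(6\zeta_3-3\zeta_2)\,\delta(1-z).\label{P}
\end{align}
Define
\[
\tD(z,\ell)=\delta(1-z)+\sum_{j\ge1}\frac{\ell^j}{j!}\,\tP^{\otimes j}(z).
\]
The function $(\bar m/m)D$ depends on $m$ only through $\mu/m$. Lowering
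$\ln m^2$ by $\ell$ in Eq.~(\ref{fact}) therefore convolutes each beam with
$\tD(z,\ell)$. In each order $W$ is a polynomial in $L$, so this is an
identity for any $\ell$. Taking $\ell=L-1$, we obtain the master formula
\begin{equation}\label{master}
\begin{split}
W(x,y,r;L)=\int\frac{\dd z_1\dd z_2}{z_1z_2}\,&\tD(z_1,L-1)\,\tD(z_2,L-1)\\
&\times W\Bigl(\frac{x}{z_1},\frac{y}{z_2},\frac{r}{z_1z_2};\,
1+\ln z_1z_2\Bigr).
\end{split}
\end{equation}
The integration region is $0<z_{1,2}\le1$, $z_1z_2-xz_2-yz_1\ge r$. The
function $W$ on the right contains no mass logarithm. Inserting there
Eqs.~(\ref{W})--(\ref{h}) and using the kernel (\ref{P}), we get all RC of
the orders $\alpha^nL^n$ and $\alpha^nL^{n-1}$. The omitted terms are of
the order $\alpha^2(\alpha L)^j$.

An experiment may count events rather than photons. Call a photon accepted
if $\omega>\omega_{th}$ and $|c|<c_0$, and label an event by its most
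energetic accepted photon. A photon accompanied by $j$ harder accepted ones
must then have the weight $\delta_{j0}=1-j+\binom j2-\dots$ The first term
gives Eq.~(\ref{master}). The second subtracts Eq.~(\ref{two}), convoluted
with $\tD$ for each beam and integrated over accepted $k'$ with
$\omega'>\omega$. The remaining terms need three accepted photons and are of
the order $\alpha^2(\alpha L)^j$. The event rate is thus known to the same
accuracy as the spectrum.

\paragraph{Small angles.}
For $y\to0$ put $u=\Delta=\xi-x$. Equations (\ref{V}) and (\ref{h}) become
\begin{align}
V\to{}&4\zeta_2-2-2\Bigl(L-1-\ln\frac yx\Bigr)\ln r+V_0,\nonumber\\
h(x,y)+h(y,x)\to{}&x\,w(u,x)\Bigl(L+\ln\frac yx\Bigr)
+x\,w(x,u)\Bigl(L-\ln\frac yx\Bigr)\nonumber\\
&+x\bigl[f(x,u)+f(u,x)\bigr]
-\frac2u\Bigl(\ub+\frac{r^2}{\ub}+r\xb+\frac r{\xb}\Bigr),\label{as}
\end{align}
where
\begin{gather*}
V_0=2\,\Li(\xi)+2\ln r\ln\frac{\xi}{r}+\frac{r\xi}{1+r^2},\qquad
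w(x,u)=\frac{(1+\xb^2)(1+r^2/\xb^2)}{xu},\\
f(x,u)=\frac{\xb^2+r^2/\xb^2}{xu}\ln\frac{u\xb^2}{xr}+\frac{r-xu}{\xb^2}.
\end{gather*}
The region $\Delta\sim y$ leaves no extra term $\delta(\Delta)$, because
the terms of $h(x,y)+h(y,x)$ proportional to $a^{-1}\ln(a/y)$ cancel there.

So $\ln y$ is a second large logarithm. To sum it, keep $x$, $r$, $m$ and
$\chi=2p_1k=ys$ fixed, with $m^2\ll\chi\ll M^2$. The detected photon now
belongs to the collinear factor of the $\mu^-$. That factor is a fracture
function, which depends on $x$ and $\chi$ and evolves in $\mu$ with the same
kernel as $D$~\cite{GTV}. (Leading logarithms for tagged photons in deep
inelastic scattering were treated in Ref.~\cite{Anl}.)

Equation (\ref{fact}) is then a Mellin convolution in $r$ of this function,
of $D$, and of the hard cross--section for inclusive Higgs production. At
$\mu=M$ the last factor, in units of $\sigma_H$, does not depend on $M$.
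Hence $\partial W/\partial\ln M^2=2\tP\otimes W$. Integrating from
$M^2=\chi$, we find
\begin{equation}\label{small}
W(x,y,r;L)=\int_{r/\xb}^1\frac{\dd z}{z}\,\tD\Bigl(z,2\ln\frac ry\Bigr)\,
W^{as}\Bigl(x,\frac rz,\frac rz;\,L+\ln\frac{zy}{r}\Bigr),
\end{equation}
up to powers of $y$. Here $W^{as}$ is Eq.~(\ref{master}) evaluated with the
asymptotic forms (\ref{as}). Its second argument is no longer small, so
Eq.~(\ref{small}) contains all terms $\alpha^nL^i\ln^jy$ with $i+j\ge n-1$.

The same limit tests $W_1$. The logarithms $L\pm\ln(y/x)$ in
Eq.~(\ref{as}) describe two emissions ordered in angle. The remainders $f$
and $V_0$ must give the two--loop kernel for evolution in the angle,
\[
\tP_1^{\,\theta}(z)=p(z)V_0+\frac12\int_0^{1-z}\dd x\,
\bigl[f(x,u)+f(u,x)\bigr],\qquad r=z<1 .
\]
A fixed angle corresponds to a scale $\mu$ proportional to the momentum
fraction of the muon. The moments of the two kernels are then related by
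$\tP^{\theta}(N)=\tP(N+2\tP^{\theta})$, as in Ref.~\cite{DMS}. We therefore
expect
\begin{gather}
\tP_1^{\,\theta}=\tP_1+\ln z\;\tP_0\otimes\tP_0,\label{expect}\\
\tP_0\otimes\tP_0=p(z)\bigl[4\ln(1-z)-2\ln z\bigr]+(1+z)\ln z-2(1-z).
\nonumber
\end{gather}
To integrate $f$, use
$\xb^2+z^2/\xb^2=1+z^2-xu(1+\xb)(\xb+z)/\xb^2$. The term $1+z^2$ gives
$p(z)\ln^2z$. The second term, by the substitution $\xb\to z/\xb$, gives
$\frac12(1+z)\ln^2z-(1-z)\ln z$. The rational part of $f$ gives
$3(1-z)+(1+z)\ln z$. Adding $p(z)V_0$, we get
\begin{align*}
\tP_1^{\,\theta}={}&p(z)\bigl[2\ln z\ln(1-z)-\ln^2z+2\,\Li(1-z)\bigr]\\
&+\tfrac12(1+z)\ln^2z+2z\ln z+3-2z ,
\end{align*}
which is exactly Eq.~(\ref{expect}). The kernel $\tP_1$ was not used in
deriving $W_1$, so the check is independent.

\paragraph{Threshold.}
Let $\xi\to0$ at fixed $t=(s-M^2)/(2\omega_{th}\sqrt s)>1$, and put
\[
\beta=\frac{2\alpha}{\pi}(L-1),\qquad
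\beta_0=\frac{2\alpha}{\pi}\ln\frac{1+c_0}{1-c_0}.
\]
To all orders in $\alpha$, the cross--section for events with at least one
accepted photon is
\begin{equation}\label{thr}
\frac{\dd\sigma_{ev}}{\dd c}=\frac{\dd\sigma_0}{\dd c}\,
\mathcal N\,\frac{e^{-\gamma_E\beta}\xi^{\beta}}{\Gamma(\beta)}
\sum_{1\le j<t}\frac{(-\beta_0)^{j-1}}{j!}
\int\prod_{i=1}^j\frac{\dd w_i}{w_i}
\Bigl(1-\sum_{i=1}^jw_i\Bigr)^{\beta-1}.
\end{equation}
The integrals run over $w_i>1/t$, $\sum w_i<1$, and $\gamma_E$ is Euler's
constant. The logarithm of the normalization is linear in $L$ in every
order:
\begin{align}
\ln\mathcal N={}&\frac{\alpha}{\pi}(2\zeta_2-1)
+\Bigl(\frac{\alpha}{\pi}\Bigr)^2\Bigl[\Bigl(3\zeta_3-\frac32\zeta_2\Bigr)L
+\frac{19}{8}+\zeta_2-6\zeta_3-\frac{16}{5}\zeta_2^2\Bigr]\nonumber\\
&+\Bigl(\frac{\alpha}{\pi}\Bigr)^3\Bigl(-\frac{25}{16}+\frac9{16}\zeta_2
+\frac{17}{8}\zeta_3+\frac95\zeta_2^2-\zeta_2\zeta_3
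-\frac{15}{2}\zeta_5\Bigr)L\nonumber\\
&+\mathcal O(\alpha^3L^0,\alpha^4L).\label{N}
\end{align}

To derive Eq.~(\ref{thr}), note that all photons are soft. Their energy
fractions $\nu_i=2\omega_i/\sqrt s$ obey $\sum\nu_i=\xi+\mathcal O(\xi^2)$.
By soft factorization~\cite{YFS}, at leading power and without fermion
loops they are emitted independently, with the tree--level eikonal
probability. This probability is $(2\alpha/\pi)(\dd\nu/\nu)\,\dd c/(1-c^2)$
inside the acceptance and $\beta\,\dd\nu/\nu$ over all angles.

Define $\mathcal N\epsilon^\beta$ as the factor due to virtual photons and
to real ones with $\nu_i<\epsilon$. The Laplace transform in $\xi$ of the
total cross--section, with conjugate variable $\kappa$, is
\begin{equation}\label{lap}
\lim_{\epsilon\to0}\sigma_H\mathcal N\epsilon^{\beta}
\exp\Bigl(\beta\int_\epsilon^\infty\frac{\dd\nu}{\nu}e^{-\kappa\nu}\Bigr)
=\sigma_H\mathcal N\,(\kappa e^{\gamma_E})^{-\beta}.
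\end{equation}
Requiring at least one accepted photon multiplies it by
\[
1-\exp\Bigl(-\beta_0\int_{2\omega_{th}/\sqrt s}^\infty
\frac{\dd\nu}{\nu}e^{-\kappa\nu}\Bigr).
\]
We expand in $\beta_0$. The inverse transform of
$\kappa^{-\beta}e^{-\kappa\sum\nu_i}$ is
$(\xi-\sum\nu_i)^{\beta-1}/\Gamma(\beta)$ for $\sum\nu_i<\xi$ and zero
otherwise, so the series stops at $j<t$. Angles and energies are
independent, and the hardest accepted photon has the angular density
$2\alpha/[\pi\beta_0(1-c^2)]$. With $\nu_i=\xi w_i$ this gives
Eq.~(\ref{thr}). For $\beta_0=\beta$ the same sum describes the largest
component of the Poisson--Dirichlet distribution~\cite{PD}.

The total cross--section also evolves in $L$ with the kernel $2\tP$. Near
$z=1$ we have $\tP=(\alpha/\pi)[1/(1-z)]_++(P_\delta-\gamma_m)\delta(1-z)$.
Comparison with Eq.~(\ref{lap}) gives
$\partial\ln\mathcal N/\partial L=2(P_\delta-\gamma_m)$. Soft pairs emitted
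from the open muon line are power suppressed, so $P_\delta$ is the $C_F^n$
part of the QCD coefficient. In powers of $\alpha/4\pi$ the first three
terms are~\cite{MVV,VLR}
\begin{align*}
P_\delta:&\quad 3,\quad \tfrac32-12\zeta_2+24\zeta_3,\quad
\tfrac{29}{2}+18\zeta_2+68\zeta_3+\tfrac{288}{5}\zeta_2^2
-32\zeta_2\zeta_3-240\zeta_5;\\
\gamma_m:&\quad 3,\quad\tfrac32,\quad\tfrac{129}{2}.
\end{align*}
These fix the terms with $L$ in Eq.~(\ref{N}). The first order constant is
that of Eq.~(\ref{sv}).

Real soft emission enters $\ln\mathcal N$ only in the first order. The
second order constant therefore comes from the logarithm of the massive
scalar form factor, which is known at two loops~\cite{Abl}. At high energy
this form factor is the product of the massless hard
coefficient~\cite{GK}, the mass factor~\cite{mass} and
$\bar m/m$~\cite{GBGS}. At $\mu^2=m^2=-q^2$ the coefficients of
$(\alpha/4\pi)^2$ in their logarithms are, respectively,
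\begin{gather*}
4+16\zeta_2-30\zeta_3-\tfrac{44}{5}\zeta_2^2,\qquad
\tfrac{177}{8}+22\zeta_2-48\zeta_2\ln2-6\zeta_3-\tfrac{84}{5}\zeta_2^2,\\
-\tfrac{57}{8}-30\zeta_2+48\zeta_2\ln2-12\zeta_3 .
\end{gather*}
In this order the logarithm of the form factor is linear in $\ln(-q^2)$,
so continuation to $q^2>0$ does not change its real part. Twice the sum of
the three coefficients, divided by 16, is the constant in Eq.~(\ref{N}).

\section{Conclusions}

The photonic RC to $\mu^+\mu^-\to H\gamma$ are now complete in the first
order and known with next--to--leading logarithmic accuracy in all orders.
At the threshold they are complete in the second order, and all terms
$\alpha^nL^j$ with $j\ge n-2$ are known.

Let us compare with Ref.~\cite{AKTS}. The real part of the $K$--factor
printed there equals
\[
K-6-8\zeta_2-\frac{12\zeta_2\,xy}{1+r^2}.
\]
The term $-6$ is a convention: that paper normalizes the Yukawa vertex at
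$q^2=0$, while we use the pole mass. We do not confirm the other two terms.
The first disagrees with Eq.~(\ref{sv}) in the soft limit, and the second is
absent from the amplitude (\ref{loop}). The shifted cross--section printed
there also differs by a factor $z_1z_2$ from Eq.~(\ref{born}) taken at
$s\to z_1z_2s$. Our form is confirmed by Eq.~(\ref{res}), which was obtained
from the exact matrix element.

The kernel $\tP_0$ is the one proposed in Ref.~\cite{AKTS}. It differs from
the usual kernel by the running of the Yukawa coupling, an effect familiar
from the Higgs decay width~\cite{BL}. The relation
$\tP=P-\gamma_m\delta(1-z)$ extends it to any order.

The new terms matter for the angular range $c_0=0.999$ used in
Ref.~\cite{AKTS}. At its edge $|\ln(y/x)|=7.6$, about half of $L$ at
$\sqrt s=250$~GeV. Near the threshold the first order term of
Eq.~(\ref{thr}) is
\[
\frac{\alpha}{\pi}(2\zeta_2-1)+\beta\ln\bigl[\xi(t-1)\bigr]
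-\beta_0\,\Theta(t-2)\ln(t-1),
\]
with $\beta_0=0.035$ for this range. The last term removes the double
counting of events with two accepted photons. It reaches several per cent
and is absent from a convolution with the one--photon cross--section.

We have not calculated the non--logarithmic second order term away from the
threshold. Real and virtual pairs, weak corrections and the loop--induced
amplitude~\cite{Abb} are separate gauge--invariant contributions, which have
to be added for a comparison with data.

\end{document}
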